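\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\sq}{\hfill$\Box$\medskip}
\newcommand{\br}{{\bf r}}
\newcommand{\hD}{\mathscr{D}}
\newcommand{\hK}{\mathscr{K}}
\newcommand{\hL}{\mathscr{L}}
\newcommand{\hS}{\mathscr{S}}
\newcommand{\Af}{{\mathbb A}_{f}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Shintani Cocycles from Signs of Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Hill's theorem on the Shintani cocycle.
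This is an $(n-1)$-cocycle on $\GL_{n}(\Q)$ whose values are rational
cone functions modulo constants, and hence distributions on
$\Af^{n}\setminus\{0\}$.
We define it by a finite rule, which involves only signs of determinants
formed from the columns of its arguments.
The rule shows directly that the values are cone functions,
and the cocycle relation follows by adding up the jumps of a step function.
The argument stays within the real numbers and has no division into cases.
\end{abstract}
\bigskip

\noindent
2020 Mathematics Subject Classification: 11F75, 11F67.

\section{Introduction}

Write $\Af$ for the finite ad\`eles of $\Q$, write $\hS$ for the locally
constant, compactly supported functions $\Af^{n}\setminus\{0\}\to\C$,
and consider the space of distributions
$$
 \hD=\Hom\big(\hS,\C((z_{1},\ldots,z_{n}))\big).
$$
Here $\C((z_{1},\ldots,z_{n}))$ is the fraction field of the power series ring.
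A theorem of Hill \cite{hill} provides an $(n-1)$-cocycle $\sigma$ on
$\GL_{n}(\Q)$ with values in $\hD$, called the \emph{Shintani cocycle}.
Before this, Solomon \cite{sol} had treated $n=2$, and Hu and Solomon
\cite{husol} had treated $n=3$, as well as generic tuples of matrices for
larger $n$.
The cocycle encodes special values of $L$-functions of totally real fields
\cite[\S2]{hill}, and Spiess \cite{spiess} and Steele \cite{steele} have
used it to construct $p$-adic $L$-functions.
Our purpose is to give a simpler proof of Hill's theorem, for the same cocycle.

Roughly, $\sigma(\alpha_{1},\ldots,\alpha_{n})$ is the generating series of
the cone spanned by the first columns of the $\alpha_{i}$.
One has to decide what to do on the boundary of this cone, and what to do
when the columns are dependent.
Hill does so by deforming the columns over an ordered field of iterated
Laurent series. We use the following rule instead.
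Choose one column from each $\alpha_{i}$ in all possible ways, in
lexicographic order, and let $[\alpha_{1},\ldots,\alpha_{n}]$ be the sign
of the first non-zero determinant that appears.
A vector $w$ is declared to lie in the cone if this sign does not change
when any one $\alpha_{j}$ is replaced by $w$.

The rule consults finitely many linear forms in $w$, so it defines a cone
function.
For fixed $\alpha_{0},\ldots,\alpha_{n}$ and $w$, a single substitution
produces real vectors in general position whose determinants have the
prescribed signs, and for such vectors the cocycle relation is a
telescoping sum.
The signs are closely related to constructions of Bucher and Monod
\cite{bm} and of Edelsbrunner and M\"ucke \cite{em}, and the argument in
general position occurs in work of Lotz \cite{lotz}.

Standard facts about cones and their generating series are recalled,
with proofs, in \S2. The proof of the theorem is \S3.
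In \S4 we check that our cocycle is equal to Hill's, work out the case $n=2$,
and say more precisely what is taken from earlier work.

\section{Notation and Background Material}

\paragraph{1. The module of cones.}
Let $k$ be $\Q$ or $\R$. An \emph{open $k$-cone} is a set
$$
 C^{o}(v_{1},\ldots,v_{r})=\R_{>0}v_{1}+\cdots+\R_{>0}v_{r},
$$
with $r\ge 1$ and $v_{1},\ldots,v_{r}\in k^{n}$ linearly independent.
The characteristic functions of these sets generate a group $\hK_{k}$ of
functions $\R^{n}\setminus\{0\}\to\Z$, on which $\GL_{n}(k)$ acts by
$$
 (\alpha*f)(w)=\sign(\det\alpha)\,f(\alpha^{-1}w).
$$
Our convention is that $\sign 0=0$.

\begin{lemma}
\label{cones}
Let $\ell_{1},\ldots,\ell_{m}$ be linear forms with coefficients in $k$.
A function $\R^{n}\setminus\{0\}\to\Z$ whose value at $w$ depends only on
the signs of $\ell_{1}(w),\ldots,\ell_{m}(w)$ belongs to $\hK_{k}$.
\end{lemma}

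\proof
The signs of the coordinates partition $\R^{n}\setminus\{0\}$ into open
$k$-cones. Taking the forms one at a time, it is enough to partition an
open $k$-cone $C^{o}(v_{1},\ldots,v_{r})$ into finitely many others, on each
of which a given form $\ell$ has constant sign.
There is nothing to do unless $\ell$ takes opposite signs on two
generators, say $\ell(v_{1})>0>\ell(v_{2})$.
Then $u=\ell(v_{1})v_{2}-\ell(v_{2})v_{1}$ lies in $\ker\ell$, and the cone is
$$
 C^{o}(v_{1},u,v_{3},\ldots,v_{r})\;\sqcup\;
 C^{o}(u,v_{3},\ldots,v_{r})\;\sqcup\;
 C^{o}(u,v_{2},v_{3},\ldots,v_{r}).
$$
Each piece has fewer generators outside $\ker\ell$, so induction applies.
\sq

In particular $\hK_{k}$ contains the constant functions.
The quotient by this submodule is denoted $\hL_{k}$.

\paragraph{2. The Solomon--Hu pairing.}
Cone functions give rise to distributions as follows
(\cite{husol}; see also \cite[\S3]{hill}).
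The formula $\Phi(f)=\sum_{w}f(w)\exp(w\cdot z)$ embeds the group ring
$\C[\Q^{n}]$ in $\C[[z_{1},\ldots,z_{n}]]$.
The group ring acts by convolution on all functions $f:\Q^{n}\to\C$.
If $Af$ has finite support for some non-zero $A\in\C[\Q^{n}]$, put
$\Phi(f)=\Phi(Af)/\Phi(A)$.
Since $\C[\Q^{n}]$ is an integral domain, this is independent of $A$ and
linear in $f$.

Regard $\varphi\in\hS$ as a function on $\Q^{n}$ with $\varphi(0)=0$.
It is supported on a lattice and periodic under a lattice.
Let $f$ be the characteristic function of an open $\Q$-cone
$C^{o}(v_{1},\ldots,v_{r})$, with the $v_{i}$ scaled to be periods of $\varphi$.
Then $\prod_{i}(1-[v_{i}])$ sends $f\varphi$ to the restriction of $\varphi$ to
$\{\sum x_{i}v_{i}:0<x_{i}\le1\}$, which has finite support.
Thus $\langle f,\varphi\rangle=\Phi(f\varphi)$ is defined for every
$f\in\hK_{\Q}$.
It is zero for constant $f$, because $(1-[v])\varphi=0$ for any period $v$.
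We obtain a homomorphism
\begin{equation}
\label{pairing}
 \hL_{\Q}\to\hD,\qquad f\mapsto\langle f,\cdot\,\rangle .
\end{equation}
The change of variable $w\mapsto\alpha w$ shows that it is equivariant,
where $\GL_{n}(\Q)$ acts on $\hD$ by
$(\alpha*\mu)(\varphi)(z)=\sign(\det\alpha)\,\mu(\varphi\circ\alpha)(\alpha^{T}z)$.

\paragraph{3. The Result.}
For a basis $v_{1},\ldots,v_{n}$ of $\R^{n}$, let $c(v_{1},\ldots,v_{n})$ be
the characteristic function of $C^{o}(v_{1},\ldots,v_{n})$ multiplied by
$\sign\det(v_{1},\ldots,v_{n})$.
The theorem asserts that $c(\alpha_{1}e_{1},\ldots,\alpha_{n}e_{1})$ can be
corrected on the boundary of the cone, and extended to all $n$-tuples of
invertible matrices, so as to become a homogeneous cocycle with values in
$\hL_{k}$.
It is stated as Theorem \ref{main} below.

\section{Definition of the Shintani Cocycle}

\paragraph{1. A relation between cone functions.}
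We need the following identity only over $\R$.
The proof is that of \cite[\S3.3]{lotz}, phrased in terms of jumps.

\begin{proposition}
\label{generic}
Suppose that any $n$ of the vectors $v_{0},\ldots,v_{n},w\in\R^{n}$ are
linearly independent, and put
$\lambda_{i}=(-1)^{i}\det(v_{0},\ldots,\hat v_{i},\ldots,v_{n})$. Then
$$
 \sum_{i=0}^{n}(-1)^{i}c(v_{0},\ldots,\hat v_{i},\ldots,v_{n})(w)
 =
 \begin{cases}
  1&\text{if every $\lambda_{i}$ is positive,}\\
  -1&\text{if every $\lambda_{i}$ is negative,}\\
  0&\text{otherwise.}
 \end{cases}
$$
\end{proposition}

\proof
As $\sum\lambda_{i}v_{i}=0$, the solutions of $\sum x_{i}v_{i}=w$ form a line
$x_{i}(s)=x_{i}(0)+s\lambda_{i}$, $s\in\R$.
Let $h(s)$ be $1$ if all the $x_{i}(s)$ are positive, and $0$ otherwise.
The function $x_{i}$ changes sign at exactly one point $s_{i}$.
At that point the other $x_{j}$ are the coordinates of $w$ in the basis
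$v_{0},\ldots,\hat v_{i},\ldots,v_{n}$, and none of them is zero.
So the $s_{i}$ are distinct, and $h$ jumps at $s_{i}$ by $\sign\lambda_{i}$
if $w$ lies in the open cone of this basis, and by $0$ if not.
This jump is the $i$-th term of the sum.
The sum is therefore $h(+\infty)-h(-\infty)$, which is the right hand side.
\sq

\paragraph{2. A sign attached to $n$ matrices.}
Number the columns of a real $n\times n$ matrix $A$ as
$A^{(0)},\ldots,A^{(n-1)}$.
A vector $w\in\R^{n}$ will count as the matrix with columns $w,0,\ldots,0$.
Given matrices $A_{1},\ldots,A_{n}$, list the determinants
$$
 D_{\br}=\det\big(A_{1}^{(r_{1})},\ldots,A_{n}^{(r_{n})}\big),
 \qquad \br\in\{0,\ldots,n-1\}^{n},
$$
putting $\br$ before $\br'$ if $r_{i}<r'_{i}$ at the last index $i$ where
they differ. Define
$$
 [A_{1},\ldots,A_{n}]=\text{the sign of the first non-zero }D_{\br},
$$
or $0$ if there is none.
Let $b(s)=(1,s,\ldots,s^{n-1})^{T}$, so that $Ab(s)=\sum_{r}s^{r}A^{(r)}$.
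For a vector $w$ this reads $wb(s)=w$.

\begin{lemma}
\label{signs}
(i) If the $A_{i}$ are invertible, except that one of them may be a non-zero
vector, then $[A_{1},\ldots,A_{n}]\ne0$.

(ii) For any integers $0\le m_{1}<\cdots<m_{n}$ and all small enough real $t>0$,
$$
 [A_{1},\ldots,A_{n}]
 =\sign\det\big(A_{1}b(t^{n^{m_{1}}}),\ldots,A_{n}b(t^{n^{m_{n}}})\big).
$$
\end{lemma}

\proof
(i) Start with the vector, if there is one. From each invertible matrix in turn,
pick a column outside the span of what has been chosen so far.

(ii) By multilinearity the determinant is
$\sum_{\br}D_{\br}\,t^{\,r_{1}n^{m_{1}}+\cdots+r_{n}n^{m_{n}}}$.
The exponent is the integer written in base $n$ with the digit $r_{i}$ in
place $m_{i}$, so it increases strictly along our list.
For small $t>0$, a polynomial has the sign of its lowest non-zero coefficient.
\sq

\paragraph{3. The cocycle relation.}
For $\alpha_{1},\ldots,\alpha_{n}\in\GL_{n}(\R)$ and
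$w\in\R^{n}\setminus\{0\}$, we put
$\sigma(\alpha_{1},\ldots,\alpha_{n})(w)=[\alpha_{1},\ldots,\alpha_{n}]$ if
\begin{equation}
\label{rule}
 [\alpha_{1},\ldots,\alpha_{j-1},w,\alpha_{j+1},\ldots,\alpha_{n}]
 =[\alpha_{1},\ldots,\alpha_{n}]
 \qquad\text{for }j=1,\ldots,n,
\end{equation}
and $\sigma(\alpha_{1},\ldots,\alpha_{n})(w)=0$ otherwise.
We also let $\tau(\alpha_{0},\ldots,\alpha_{n})$ be the common value of the
$n+1$ signs $(-1)^{i}[\alpha_{0},\ldots,\hat\alpha_{i},\ldots,\alpha_{n}]$
if they all agree, and $0$ if they do not.

\begin{proposition}
\label{cocycle}
Let $\beta,\alpha_{0},\ldots,\alpha_{n}\in\GL_{n}(\R)$.

(i) At every $w\in\R^{n}\setminus\{0\}$,
$$
 \sum_{i=0}^{n}(-1)^{i}
 \sigma(\alpha_{0},\ldots,\hat\alpha_{i},\ldots,\alpha_{n})(w)
 =\tau(\alpha_{0},\ldots,\alpha_{n}).
$$

(ii) $\sigma(\beta\alpha_{1},\ldots,\beta\alpha_{n})
=\beta*\sigma(\alpha_{1},\ldots,\alpha_{n})$.
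\end{proposition}

\proof
(i) Fix $w$, and put $v_{i}=\alpha_{i}b(t^{n^{i}})$ for $i=0,\ldots,n$.
The formula involves finitely many brackets, obtained from
$\alpha_{0},\ldots,\alpha_{n}$ by omitting one matrix and possibly replacing
another by $w$.
By Lemma \ref{signs}(ii) we may choose $t>0$ so that each of them is the sign
of the corresponding determinant of the $v_{i}$ and $w$.
By Lemma \ref{signs}(i) none of these determinants is zero,
so any $n$ of $v_{0},\ldots,v_{n},w$ are independent.
Condition (\ref{rule}) is now Cramer's rule for the coordinates of $w$ to be
positive, and so
$$
 \sigma(\alpha_{0},\ldots,\hat\alpha_{i},\ldots,\alpha_{n})(w)
 =c(v_{0},\ldots,\hat v_{i},\ldots,v_{n})(w).
$$
Since $\sign\lambda_{i}=(-1)^{i}[\alpha_{0},\ldots,\hat\alpha_{i},\ldots,\alpha_{n}]$,
the formula is Proposition \ref{generic}.

(ii) Replacing the $\alpha_{i}$ and $w$ by $\beta\alpha_{i}$ and $\beta w$
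multiplies every $D_{\br}$ by $\det\beta$, and hence every bracket by
$\sign\det\beta$.
\sq

\paragraph{4. The values of the cocycle.}
What remains can be read off from (\ref{rule}).

\begin{theorem}[Hill]
\label{main}
Let $k$ be $\Q$ or $\R$, and let $\alpha_{1},\ldots,\alpha_{n}\in\GL_{n}(k)$.

(i) The function $\sigma(\alpha_{1},\ldots,\alpha_{n})$ lies in $\hK_{k}$.

(ii) If the vectors $u_{i}=\alpha_{i}e_{1}$ form a basis, this function
agrees with $c(u_{1},\ldots,u_{n})$ away from the boundary of
$C^{o}(u_{1},\ldots,u_{n})$.

(iii) The map $\sigma$ is a homogeneous $(n-1)$-cocycle on $\GL_{n}(k)$ with
values in $\hL_{k}$. For $k=\Q$, its image under (\ref{pairing}) is a
homogeneous $(n-1)$-cocycle with values in $\hD$.
\end{theorem}

\proof
(i) The value at $w$ depends only on the signs of the finitely many linear forms
$\det(\alpha_{1}^{(r_{1})},\ldots,w,\ldots,\alpha_{n}^{(r_{n})})$.
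Their coefficients lie in $k$, so Lemma \ref{cones} applies.

(ii) Write $w=\sum x_{j}u_{j}$ and $D=\det(u_{1},\ldots,u_{n})$.
The lists defining the two sides of (\ref{rule}) begin with $x_{j}D$ and $D$.
So the $j$-th condition holds if $x_{j}>0$ and fails if $x_{j}<0$.

(iii) This follows from (i) and Proposition \ref{cocycle},
as $\tau(\alpha_{0},\ldots,\alpha_{n})$ does not depend on $w$.
\sq

\begin{remark}
To use another non-zero vector $v\in\Q^{n}$ in place of $e_{1}$, fix
$\gamma\in\GL_{n}(\Q)$ with $\gamma e_{1}=v$ and take
$\sigma(\alpha_{1}\gamma,\ldots,\alpha_{n}\gamma)$.
\end{remark}

\section{Comparison with previous results}

Nothing in this section is needed for the proof above.

\paragraph{1. Hill's cocycle.}
Hill orders the field $\R((\epsilon_{1}))\cdots((\epsilon_{n}))$ by giving an
element the sign of its first non-zero coefficient, the multi-indices being
compared at the last place where they differ.
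His cocycle is $c(\alpha_{1}b(\epsilon_{1}),\ldots,\alpha_{n}b(\epsilon_{n}))(w)$,
computed in that field. Since
$$
 \det\big(A_{1}b(\epsilon_{1}),\ldots,A_{n}b(\epsilon_{n})\big)
 =\sum_{\br}D_{\br}\,\epsilon_{1}^{r_{1}}\cdots\epsilon_{n}^{r_{n}},
$$
the sign of this determinant is $[A_{1},\ldots,A_{n}]$.
By Cramer's rule his cocycle and ours are the same function, at all
arguments and at all $w\ne0$.
In the same way $\tau$ is his $n$-cocycle of that name.
Thus Proposition \ref{cocycle} and Theorem \ref{main} contain Proposition 3
and Theorem 1 of \cite{hill}.

\paragraph{2. The case $n=2$.}
Suppose that $u=\alpha e_{1}$ and $v=\beta e_{1}$ are independent, and let
$\eta=\sign\det(u,v)$.
We have $[\alpha,u]=-\sign\det\alpha$ and $[v,\beta]=\sign\det\beta$.
So $\sigma(\alpha,\beta)$ equals $\eta$ on $C^{o}(u,v)$, equals
$\frac12(\eta-\sign\det\alpha)$ on the ray through $u$, equals
$\frac12(\eta+\sign\det\beta)$ on the ray through $v$, and vanishes elsewhere.
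Solomon's cocycle takes the value $\frac12\eta$ on both rays.
On such pairs the difference is therefore $\beta*\rho-\alpha*\rho$, where
$\rho$ is half the characteristic function of $C^{o}(e_{1})$.
Up to sign, this is the coboundary in \cite[\S5]{hill}.

For a degenerate example, take $\beta={\rm diag}(-1,1)$ and $w=(x,y)^{T}$.
Then $[1,\beta]=1$, while $[1,w]$ and $[w,\beta]$ are the signs of the first
non-zero entries of $(y,-x)$ and $(y,x)$.
Hence $\sigma(1,\beta)$ is the characteristic function of the half-plane $y>0$.

\paragraph{3. Other arguments.}
The proof in \cite{hill}, which is followed in \cite{spiess,steele}, first
establishes the relation in general position over any ordered field, by
reduction to a normal form and a calculation in several cases.
It then uses two fields of iterated Laurent series, $n+1$ order-preserving
embeddings of one in the other, and a general position lemma in the larger field.
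A further argument, with a decomposition indexed by all monomials, shows that
the resulting inequalities cut out finitely many real cones.
Here the first step is Proposition \ref{generic}, the second is
Lemma \ref{signs}, and the third is immediate from (\ref{rule}).
Both proofs need the subdivision of cones and the pairing of \S2.
Charollois, Dasgupta and Greenberg \cite{cdg} avoid Laurent series by
perturbing $w$. Their cocycle is a different one: it depends on an auxiliary
vector and is a cocycle modulo the larger group generated by wedges.
Its construction uses Proposition 2 of \cite{hill}.

The separate devices in \S3 have precedents.
The curve $\alpha b(s)$ and the ordering of the multi-indices are Hill's.
For invertible matrices the bracket is, up to the order of its arguments,
the orientation which Bucher and Monod \cite[\S4]{bm} attach to $n$ oriented flags.
They realize these orientations by real vectors, through an induction on the
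flags, in order to extend a cocycle for the Euler class to degenerate tuples.
Lemma \ref{signs}(ii) does this in one step by Kronecker's substitution.
Reading the sign of a perturbed determinant from the first non-zero term of a
list, with one parameter and rapidly growing exponents, is the method of
Edelsbrunner and M\"ucke \cite{em}.
Lotz \cite[\S3.3]{lotz}, in a study of valuations on cones, proves the identity
of Proposition \ref{generic} by counting the end points of the interval of
non-negative solutions; the same interval underlies the ratio test of the
simplex method.
What the present paper contributes is the use of (\ref{rule}) as the definition
of the Shintani cocycle, and the resulting reduction of the whole theorem to
these elementary steps.

\begin{thebibliography}{10}

\bibitem{bm}
M. Bucher and N. Monod,
``The norm of the Euler class'',
\emph{Math. Ann.} 353 (2012); arXiv:1009.2316.

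\bibitem{cdg}
P. Charollois, S. Dasgupta and M. Greenberg,
``Integral Eisenstein cocycles on $\GL_{n}$, II: Shintani's method'',
\emph{Comment. Math. Helv.} 90 (2015), 435--477.

\bibitem{em}
H. Edelsbrunner and E. P. M\"ucke,
``Simulation of simplicity: a technique to cope with degenerate cases in
geometric algorithms'',
\emph{ACM Trans. Graphics} 9 (1990), 66--104.

\bibitem{hill}
R. Hill,
``Shintani cocycles on $\GL_{n}$'',
\emph{Bull. London Math. Soc.} 39 (2007); arXiv:0708.0114.

\bibitem{husol}
S. Hu and D. Solomon,
``Properties of higher-dimensional Shintani generating functions and cocycles
on $\PGL_{3}(\Q)$'',
\emph{Proc. London Math. Soc.} 82 (2001).

\bibitem{lotz}
M. Lotz,
``Monotone invariant valuations on convex cones'',
arXiv:2609.09335 (2026).

\bibitem{sol}
D. Solomon,
``Algebraic properties of Shintani's generating functions: Dedekind sums and
cocycles on $\PGL_{2}(\Q)$'',
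\emph{Compositio Math.} 112 (1998).

\bibitem{spiess}
M. Spiess,
``Shintani cocycles and vanishing order of $p$-adic Hecke $L$-series at $s=0$'',
arXiv:1203.6689 (2012).

\bibitem{steele}
G. A. Steele,
``The $p$-adic Shintani cocycle'',
arXiv:1209.5018 (2012).

\end{thebibliography}
\end{document}
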